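\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\Li}{{\rm Li}}
\newcommand{\DD}{{\cal D}}
\newcommand{\BB}{{\cal B}}
\newcommand{\hyp}{{}_2F_1}

\begin{document}

\begin{center}
{\large\bf On the QCD corrections to the $\rho$ parameter for an arbitrary
quark spectrum:\\[2mm] the leading quark-loop terms to all orders\\[2mm]
and the complete ${\cal O}(\alpha\alpha_S^2)$ result}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We derive, at every order in $\alpha_S$, the part of the $\rho$
parameter with the largest number of closed quark loops. The result is a
one-dimensional integral of elementary functions. It holds for any number of
chiral or vector-like quarks with arbitrary masses and mixings. From it we
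obtain $(i)$ the Borel transform of the massless quark-loop series in closed
form, and the four-loop $n_l^2$ term of an isodoublet with its exact dependence
on both masses, and $(ii)$ the complete three-loop QCD correction for any number
of massive isodoublets, which was known only for two massive quarks.
\end{abstract}

\section{Introduction}

Mass splittings inside weak multiplets of quarks enter electroweak observables
mainly through the $\rho$ parameter \cite{vel}. The QCD corrections to this
effect are large. With one massive quark they are known at two \cite{two}, three
\cite{adl,three} and four loops \cite{ss,four,bc}; see \cite{recent} for recent
work on the related electroweak parameters. In the same approximation, Smith and
Voloshin found the distribution of the gluon momentum in the two-loop diagrams
\cite{sv}. Gambino and Sirlin integrated it numerically to study chains of
vacuum polarization insertions at high orders \cite{gs}.

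Less is known when several quarks are massive. Djouadi and Gambino obtained the
two-loop correction for an isodoublet with two arbitrary masses \cite{dg}.
Grigo, Hoff, Marquard and Steinhauser extended it to three loops \cite{ghms},
and the elliptic integrals in their result were later solved analytically
\cite{ell}. All quarks outside the isodoublet are massless in this calculation,
including the top quark when it is applied to heavier quarks. At four loops, a
two-mass calculation has been reported as in progress \cite{abmp}, and we know
of no published coefficient. All-order results for low-energy moments of current
correlators exist for flavour-diagonal currents \cite{moments}, but these do not
give the $W$ self-energy.

In this paper we remove the restrictions on the number of masses and on the
order in $\alpha_S$ for one gauge-invariant class of diagrams. It consists of
the $\ell$-loop diagrams with $\ell-1$ closed quark loops, singlet diagrams
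included, and gives the whole colour structure $C_FT_F^{\ell-2}$. We follow the
idea of Refs.~\cite{sv,gs} of integrating last over the gluon momentum. The new
ingredient is the momentum distribution for general masses and for both
chiralities of the currents. We also integrate it in closed form for massless
insertions. At three loops, this class contains every diagram that is missing
from Ref.~\cite{ghms} when more than two quarks are massive. We do not compute
the other colour structures at four loops and beyond.

Section 2 fixes the notation at one loop. The all-order formula is stated and
derived in section 3. Section 4 treats massless quark loops and section 5 the
complete three-loop correction. A summary is given in section 6.

\section{One-loop results}

We consider quarks in the fundamental representation of SU($N_c$) and in any
representations of weak SU(2). Their mass matrix $M$ is a sum of gauge-invariant
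masses and Yukawa couplings to Higgs doublets. In the mass basis, the weak
generators acting on the two chiralities are Hermitian matrices $T^i_L$ and
$T^i_R$. We work in Euclidean space, with $S_a(p)=1/(i\sla p+m_a)$ and
$x_a=m_a^2$. For a pair of quarks $a,b$ we write
\[
x=m_a^2,\quad y=m_b^2,\quad \Delta=x-y,\quad D_a=p^2+x,\quad D_b=p^2+y,\quad
\int_p=\int\frac{d^4p}{\pi^2}.
\]

A self-energy at zero momentum is the response of the vacuum energy to a
constant field. Let $\Omega_i$ be the term of order $V^2$ in the energy density
for the source $i\bar\psi\sla V(T_L^iP_L+T_R^iP_R)\psi$. The electromagnetic
part of the $Z$ current drops out, since a constant field coupled to it is
removed by shifting the quark momenta. Hence
\begin{equation}
\Delta\rho=\frac{\Pi^{ZZ}_T(0)}{M_Z^2}-\frac{\Pi^{WW}_T(0)}{M_W^2}
=\frac{N_cG_F}{8\sqrt2\pi^2}\,F,\qquad
F=-\frac{128\pi^2}{N_cV^2}\,(\Omega_3-\Omega_1).\label{defF}
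\end{equation}
For two symmetric functions of the squared masses we define
\begin{gather}
\langle P,\tilde P\rangle=\sum_{a,b}\left[c_{ab}P(x_a,x_b)
+\tilde c_{ab}\,m_am_b\,\tilde P(x_a,x_b)\right],\\
c_{ab}=4\left(|T^3_{L,ab}|^2+|T^3_{R,ab}|^2\right)-(3\to1),\qquad
\tilde c_{ab}=8\,{\rm Re}\left(T^3_{L,ab}T^{3*}_{R,ab}\right)-(3\to1).\nonumber
\end{gather}
The coefficients obey
\begin{equation}
\sum c_{ab}=\sum c_{ab}\,x_a=\sum\tilde c_{ab}\,m_am_b=0.\label{sumrules}
\end{equation}
Indeed, these sums are built from the $33-11$ components of ${\rm tr}\,T^iT^j$,
${\rm tr}\,T_L^iT_L^jMM^\dagger$, ${\rm tr}\,T_R^iT_R^jM^\dagger M$ and
${\rm tr}\,T_L^iMT_R^jM^\dagger$. Such a component has isospin 2, which cannot
be formed from two or fewer Higgs doublets. We may therefore add a constant or a
multiple of $x+y$ to $P$, and a constant to $\tilde P$. Equality up to such
terms is denoted by $\doteq$.

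The one-loop contribution is $F_0=\langle P,\tilde P\rangle$ with
\begin{equation}
P=\int_p\frac{p^2}{D_aD_b}\doteq\frac{x^2\log x-y^2\log y}{\Delta},\qquad
\tilde P=\int_p\frac{2}{D_aD_b}\doteq-2\,\frac{x\log x-y\log y}{\Delta}.
\label{oneloop}
\end{equation}
This general one-loop result, and the condition for its finiteness, are known
\cite{vlq}.

For sequential isodoublets with a unitary mixing matrix $U$, one has
$\tilde c_{ab}=0$ and
\begin{equation}
\langle P,\tilde P\rangle=\sum_{a\,{\rm up},\ b\,{\rm down}}|U_{ab}|^2\,\DD P,
\qquad \DD P\equiv P(x,x)+P(y,y)-2P(x,y).\label{seq}
\end{equation}
In this case eq.~(\ref{sumrules}) holds for any values of the masses. A single
isodoublet gives \cite{vel}
\begin{equation}
F_0=x\left(1+w-\frac{2wL}{z}\right),\qquad w=\frac yx,\quad z=1-w,\quad
L=\log\frac xy.\label{F0}
\end{equation}

We shall need three one-loop functions of a squared Euclidean momentum $t=k^2$.
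With $\bar\xi=1-\xi$ and $\lambda=t^2+2t(x+y)+\Delta^2$, they are
\begin{align}
B(x,y)&=-\int_0^1d\xi\,\log(\xi x+\bar\xi y+\xi\bar\xi t)\nonumber\\
&=2-\frac12\log xy+\frac{\Delta}{2t}\log\frac xy
-\frac{\sqrt\lambda}{t}\,{\rm arccosh}\,\frac{t+x+y}{2\sqrt{xy}},\\
j_a&=\int_0^1\frac{x\,d\xi}{x+\xi\bar\xi t}=\frac{\theta}{\sinh\theta},
\qquad t=4x\sinh^2\frac\theta2,\label{j}\\
\pi_a&=-8T_F\int_0^1d\xi\,\xi\bar\xi\log\frac{x+\xi\bar\xi t}{\mu^2}\nonumber\\
&=\frac{4T_F}3\left[\Big(1-\frac{2x}t\Big)\Big(2-\theta\coth\frac\theta2\Big)
-\frac13-\log\frac x{\mu^2}\right].\label{pi}
\end{align}
Here $B$ is the finite part of the scalar two-point integral, and $\pi_a$ is the
contribution of quark $a$ to the $\overline{\rm MS}$ gluon vacuum polarization.
Two useful identities are
\begin{equation}
\partial_yB(x,y)\big|_{y=x}=-\frac{j_a}{2x},\qquad
B(x,x)=2-\log x-\frac{t+4x}{2x}\,j_a.\label{Bid}
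\end{equation}

\section{Quark loops to all orders}

Let $h=\alpha_S(\mu)/4\pi$ be the $\overline{\rm MS}$ coupling with all quarks
active, and put
\begin{equation}
h(t)=\frac{h}{1+h\sum_c\pi_c(t)},\qquad J(t)=\sum_a\tau_aj_a(t),\qquad
\tau_a=2(T_L^3-T_R^3)_{aa}.
\end{equation}
Our main result is that the one-loop diagram and all $\ell$-loop diagrams with
$\ell-1$ quark loops add up to
\begin{equation}
\boxed{\;F=F_0+C_F\int_0^\infty dt\,h(t)\,K(t)
-12\,C_FT_F\int_0^\infty dt\,h(t)^2J(t)^2\;}\label{main}
\end{equation}
where the integrands are to be expanded in powers of $h$. The kernel is
\begin{align}
K&=\langle W,\tilde W\rangle-\sum_a\sigma_a\frac{\partial F_0}{\partial x_a},
\label{K}\\
W&=\frac{\DD[\lambda B]}{\Delta^2}
-\frac2\Delta\left(x\log x-y\log y+3xj_a-3yj_b\right)+8,\label{W}\\
\tilde W&=-\frac{6t\,\DD B}{\Delta^2}+\frac{12}{\Delta}(j_a-j_b),\label{Wt}
\end{align}
with the values at $x=y$ defined by continuity.

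The function $\sigma_a$ specifies the mass scheme. We use
\begin{equation}
\sigma_a^{\rm pole}=\Big(2-\frac t{x_a}\Big)\sqrt{1+\frac{4x_a}t}+\frac t{x_a}
\qquad\mbox{or}\qquad
\sigma^\nu_a=\frac{6x_a}t\,\Theta(t-\nu^2).\label{sigma}
\end{equation}
The first choice gives pole masses, and we adopt it for sequential isodoublets.
For vector-like quarks eq.~(\ref{sumrules}) can relate masses to mixing angles.
We then take the second choice, which rescales all masses by a common factor and
so preserves these relations. Its squared masses are converted to pole masses
by adding $C_F\int dt\,h(t)(\sigma_a^{\rm pole}-\sigma_a^\nu)$.

We derive eq.~(\ref{main}) in five steps.

\paragraph{The diagrams.}
Shrink every quark loop of a vacuum diagram to a point. If the diagram has
$\ell$ loops, $n$ of which are quark loops, the remaining graph has $\ell-n$
loops. A tree-like branch of this graph ends on a quark loop with a single
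gluon, whose colour trace vanishes. So $n\le\ell-1$ for $\ell\ge2$, and for
$n=\ell-1$ the graph is a ring of quark loops joined by gluons.

Since $V$ is constant, all these gluons carry the same momentum $k$. Each quark
loop is transverse, so we may use the Feynman gauge. The loops without a source
form a geometric series, which replaces $h$ by $h(t)$. The two sources lie
either on one loop or on two different loops. These cases give the two integrals
in eq.~(\ref{main}).

\paragraph{Both sources on one loop.}
Let $q=p+k$, $E_a=q^2+x$ and $E_b=q^2+y$. The quark lines of the vertex and
self-energy diagrams are
\begin{align*}
S_a(p)\gamma_\nu S_a(q)&=\frac{-\sla p\gamma_\nu\sla q+x\gamma_\nu
-im_a(\sla p\gamma_\nu+\gamma_\nu\sla q)}{D_aE_a},\\
S_a(p)\gamma_\nu S_a(q)\gamma_\nu S_a(p)&=
\frac{-2i(\sla p\sla q\sla p-x\sla q+4x\sla p)+4m_a(p\cdot q+x-p^2)}{D_a^2E_a}.
\end{align*}
Terms odd in the $\gamma$ matrices contribute when the two sources have equal
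chirality, and even terms when they have opposite chirality. The gluon supplies
the factor $-C_F\int dt\,h(t)$. Taking the traces with the normalization of
eq.~(\ref{oneloop}), we find $C_F\int dt\,h(t)\langle W,\tilde W\rangle$ with
\begin{align}
W&\doteq\int_p\left\{\frac{4(p\cdot q)^2+2(x+y)\,p\cdot q+4xy}{D_aD_bE_aE_b}
-\left[\frac{2(p^2-x)\,p\cdot q+8xp^2}{D_a^2D_bE_a}+(a\leftrightarrow b)\right]
\right\},\label{Wint}\\
\tilde W&\doteq\int_p\left\{\frac{2(p+q)^2}{D_aD_bE_aE_b}
-\left[\frac{8(p\cdot q+x-p^2)}{D_a^2D_bE_a}+(a\leftrightarrow b)\right]
\right\}.\label{Wtint}
\end{align}
The only divergence is a constant in $W$, which drops out by
eq.~(\ref{sumrules}).

We now use $2p\cdot q=p^2+q^2-t$ and take partial fractions. The first term of
eq.~(\ref{Wint}) becomes
\begin{gather}
\int_p\frac2{D_aD_b}+\frac{N_{aa}B(x,x)+N_{bb}B(y,y)-2N_{ab}B(x,y)}{\Delta^2},
\label{vertex}\\
N_{aa}=t^2+(3x-y)t+2x(x+y),\qquad N_{ab}=t(t+x+y)+4xy,\nonumber
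\end{gather}
and $N_{bb}$ follows from $N_{aa}$ by $x\leftrightarrow y$. The numerator of
the second term is $(p^2-x)E_a+Q(-p^2)$, with $Q(s)=(s+x)(s+x+t)-8xs$. For any
polynomial $Q$ of degree at most two,
\begin{equation}
\int_p\frac{Q(-p^2)}{D_a^2D_bE_a}\doteq\frac{g(y)-g(x)+\Delta\,g'(x)}{\Delta^2},
\qquad g(s)=Q(s)B(x,s).\label{divdiff}
\end{equation}
The integrals that do not depend on $t$ add up to
$-2(x\partial_x+y\partial_y)\int_p(D_aD_b)^{-1}=2$. The coefficients of the $B$
functions simplify because
\[
N_{ab}+Q(y)=\lambda,\qquad N_{aa}+Q(x)-\Delta\,Q'(x)=t(t+4x)+2x\Delta .
\]
With $Q(x)=2x(t-2x)$ and the first identity (\ref{Bid}), we obtain
\[
W\doteq\frac{\DD[\lambda B]}{\Delta^2}
+\frac{[2xB(x,x)+(t-2x)j_a]-(a\leftrightarrow b)}{\Delta}.
\]
By the second identity, the square bracket is $4x-2x\log x-6xj_a$. This is
eq.~(\ref{W}), where the additive constant was chosen for convenience.

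Eq.~(\ref{Wtint}) is treated in the same way. Its first term is the fraction in
eq.~(\ref{vertex}) with $N_{ab}=-2(t+2x_a+2x_b)$. The numerator of its second
term is $4E_a+Q(-p^2)$ with $Q(s)=4(s+x-t)$. The $t$-independent integrals give
$-4\log(x/y)/\Delta$. Altogether
\[
\tilde W=-\frac{6t\,\DD B}{\Delta^2}
-\frac{[4B(x,x)+4\log x+2(t-2x)j_a/x]-(a\leftrightarrow b)}{\Delta}.
\]
The square bracket equals $8-12j_a$, which gives eq.~(\ref{Wt}).

\paragraph{The mass counterterm.}
We write the bare squared mass as $x_a-C_F\int dt\,h(t)\sigma_a$. Its insertion
in $F_0$ gives the last term of eq.~(\ref{K}). Any further insertion, or an
insertion in a ring, belongs to a class with fewer quark loops. On the mass
shell $p^2=-x$, the self-energy numerator $2i\sla q+4m_a$ becomes
$2(x+p\cdot k)/m_a$. Therefore $\sigma^{\rm pole}_a$ is the angular average of
$4(x+p\cdot k)/(t+2p\cdot k)$. The average of $1/(t+2p\cdot k)$ is
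$(\sqrt{1+4x/t}-1)/2x$, and eq.~(\ref{sigma}) follows.

\paragraph{The sources on different loops.}
A loop with one source involves only the diagonal elements of the generator, so
it does not contribute to $\Omega_1$. By Furry's theorem only the axial coupling
survives. It changes the propagator by $\frac14\tau_aS_a\,i\sla V\gamma_5S_a$.
With $\epsilon(a,b,c,d)=\frac14{\rm tr}\,\gamma_5\sla a\sla b\sla c\sla d$, one has
\begin{multline}
{\rm tr}\left[\gamma_\alpha S_a(p)\,i\sla V\gamma_5S_a(p)\gamma_\beta
S_a(q)\right]\\
=4\,\frac{2x\,\epsilon(\alpha,V,\beta,k)+2(p\cdot V)\,\epsilon(\alpha,p,\beta,k)
-D_a\,\epsilon(\alpha,V,\beta,q)}{D_a^2E_a}.
\end{multline}
After Feynman parametrization, the three terms integrate to
$4\epsilon(\alpha,V,\beta,k)$ times $j_a$, $B(x,x)/2$ and $-B(x,x)/2$. This holds
up to mass-independent terms, which cancel because $\sum_a\tau_a=0$. The
insertion on the other propagator gives the same amount. The gluon kinetic term
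thus acquires the piece
$X_{\alpha\beta}=-2hT_FJ\,\epsilon(\alpha,V,\beta,k)$, and
\[
\delta\Omega_3=-\frac{N_c^2-1}4\int\frac{d^4k}{(2\pi)^4}\,
\frac{X_{\alpha\beta}X_{\beta\alpha}}{t^2\,(1+h\sum_c\pi_c)^2}.
\]
The angular average of $X_{\alpha\beta}X_{\beta\alpha}$ is $-6h^2T_F^2J^2V^2t$.
Eq.~(\ref{defF}) and $(N_c^2-1)T_F=N_cC_F$ then give the last term of
eq.~(\ref{main}).

\paragraph{Convergence.}
At small $t$, $K={\cal O}(t^{-1/2})$ and $J$ is bounded. At large $t$,
$J={\cal O}(\log t/t)$. The large-$t$ expansion of eqs.~(\ref{Wint}) and
(\ref{Wtint}) has two parts. If $p$ and $q$ are both large, the integrands are
expanded in the masses, and the terms of order $t^0$ and $1/t$ are removed by
eq.~(\ref{sumrules}). If only one of them is large, the integrands are expanded
in $1/k$, and the angular average gives
\[
W\to\frac6t\,(x\partial_x+y\partial_y)P,\qquad
\tilde W\to\frac6t\,(1+x\partial_x+y\partial_y)\tilde P.
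\]
This cancels against $\sigma_a\to6x_a/t$. Hence $K={\cal O}(\log t/t^2)$, and
eq.~(\ref{main}) converges at each order in $h$.

The same cancellation occurs in $d$ dimensions. The first part is still a
polynomial in the masses. In the second, the vertex and wave-function terms
cancel at fixed $k$ because $\partial S/\partial q_\mu=-iS\gamma_\mu S$, and the
remainder is the tail of the mass counterterm. The limit $d\to4$ can therefore
be taken under the integral, which justifies the four-dimensional algebra. This
completes the derivation.

\medskip
The result can be checked in three independent ways.
\begin{description}
\item[$i)$] At $y=x$, eqs.~(\ref{W}) and (\ref{Wt}) give
$W=-x\tilde W=-6x\,\partial j_a/\partial x$. The combination $W+x\tilde W$,
which belongs to a conserved vector current, vanishes at every $t$.

\item[$ii)$] For $x=1$ and $y=0$ we find
\[
\DD W=\frac{(t^4+12t^3+48t^2+70t+36)j_a-8t-20}{t+4}+2t^2\log t
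-\frac{4(1+t)^3}{t}\log(1+t).
\]
Then $\DD W/2$ and $-\sigma^{\rm pole}/2$ are the two weight functions of
Ref.~\cite{sv}, as quoted in eqs.~(4) and (5) of Ref.~\cite{gs}.

\item[$iii)$] For $m_a=\mu=1$ one has $j_a^2dt=2\theta^2d\theta/\sinh\theta$, and
\begin{gather*}
\int dt\,j_a^2=7\zeta_3,\qquad \int dt\,j_a^2\,\pi_a=\frac{32}9T_F(1-5\zeta_3),\\
\int dt\,j_a^2\log t=\frac{49}2\zeta_4-16\,\Li_4(\tfrac12)+4\zeta_2\log^22
-\frac23\log^42 .
\end{gather*}
With these values, eq.~(\ref{main}) reproduces the three-loop singlet term
$-84\zeta_3C_FT_Fh^2$ \cite{adl}. It also reproduces both four-loop $C_FT_F^2$
terms in eq.~(20) of Ref.~\cite{ss}, with massless and with massive insertions.
\end{description}

\section{Massless quark loops}

A set of $n_l$ massless quarks contributes
$\beta_f\,[\log(t/\mu^2)-5/3]$ to $\sum_c\pi_c$, with
$\beta_f=-\frac43T_Fn_l$. The terms of $F$ with the highest power of $n_l$ at
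each order are therefore $C_Fh\sum_nr_n(\beta_fh)^n$, where
\begin{equation}
\sum_{n\ge0}r_n\frac{u^n}{n!}=\left(\mu^2e^{5/3}\right)^u\BB(u),\qquad
\BB(u)=\int_0^\infty dt\,t^{-u}K(t).\label{borel}
\end{equation}
The integral converges for $-1<{\rm Re}\,u<\frac12$.

We denote the transform $\int dt\,t^{-u}g(t)$ of a function by ${\cal M}g$. For
the separate terms of $K$, it is defined by splitting the integral in two and
continuing each part analytically. This operation is linear and annihilates
powers of $t$. We find
\begin{align}
{\cal M}W&=G(u)\left[\frac{12(1-2u)}{(1-u)(2-u)(3-u)}\frac{\DD\Phi_3}{\Delta^2}
-6\,\frac{x^{2-u}-y^{2-u}}\Delta\right],\label{MW}\\
{\cal M}\tilde W&=G(u)\left[-\frac{12(1-2u)}{(1-u)(2-u)}\frac{\DD\Phi_2}{\Delta^2}
+12\,\frac{x^{1-u}-y^{1-u}}\Delta\right],\label{MWt}\\
{\cal M}\sigma_a^{\rm pole}&=e(u)\,x_a^{1-u},\qquad
{\cal M}\sigma_a^\nu=6x_a\,\nu^{-2u}/u,\label{Ms}
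\end{align}
in terms of
\begin{gather}
G(u)=\frac\pi{\sin\pi u}\frac{\Gamma(u)^2}{\Gamma(2u)},\qquad
e(u)=\frac{12\,\Gamma(u)\Gamma(1-2u)}{(2-u)\,\Gamma(1-u)},\nonumber\\
\Phi_n(x,y)=x^{n-u}\,\hyp(u-n,u-1;2u-2;z).
\end{gather}
Together with eq.~(\ref{K}), this gives $\BB(u)$ for any quark spectrum.

To derive these expressions, note first that eq.~(\ref{j}) gives
${\cal M}j_a=G(u)x^{1-u}$. The transform of $\sigma^{\rm pole}$ is a sum of two
Beta integrals and is the known one for the pole mass \cite{bb}. The function
$B$ obeys a subtracted dispersion relation with kernel $1/(s+t)$ and spectral
density $\sqrt{\lambda_s}/s$. Here $\lambda_s=(s-4\bar m^2)(s-4\bar m^2\eta^2)$
is $\lambda$ at $t=-s$, and
\[
\bar m=\frac{m_a+m_b}2,\qquad\eta=\frac{m_a-m_b}{m_a+m_b}.
\]
Since ${\cal M}(s+t)^{-1}=\pi s^{-u}/\sin\pi u$, the transforms of $-tB$ and
$\lambda B$ are $\pi/\sin\pi u$ times the cases $n=2$ and $n=3$ of Euler's
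integral
\[
\int_{4\bar m^2}^\infty ds\,s^{2-n-u}\lambda_s^{n-3/2}
=(4\bar m^2)^{n-u}\,\frac{\Gamma(u-n)\Gamma(n-\frac12)}{\Gamma(u-\frac12)}\,
\hyp\left(u-n,\tfrac32-n;u-\tfrac12;\eta^2\right).
\]
Eqs.~(\ref{MW}) and (\ref{MWt}) follow from the duplication formula for
$\Gamma$ and the quadratic transformation \cite{as}
\[
\hyp(a,b;2b;z)=(\bar m/m_a)^{-2a}\,
\hyp\left(a,a-b+\tfrac12;b+\tfrac12;\eta^2\right).
\]

\paragraph{Expansion in $u$.}
Let $f=\hyp(u,u;1+2u;z)$ and $\chi=zf'/u$. The hypergeometric equation becomes
\begin{equation}
f'=u\,\frac\chi z,\qquad\chi'=u\left(\frac f{1-z}-\frac{2\chi}z\right),\qquad
f(0)=1,\quad\chi(0)=0.\label{ode}
\end{equation}
We relate $\Phi_n$ to $f$ and $\chi$ by the contiguous relations \cite{as}
\begin{align*}
(c-1)\,\hyp(a-1,b;c-1;z)&=[wz\partial_z+c-1-bz]\,\hyp(a,b;c;z),\\
(c-1)\,\hyp(a-1,b-1;c-1;z)&=[wz\partial_z+c-1-(a+b-1)z]\,\hyp(a,b;c;z).
\end{align*}
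Applying the first one twice gives
\[
2(2u-1)\,\hyp(u-2,u;2u-1;z)=[w^2-2w-1+u(1+3w)]f+w(w-2+2u)\chi .
\]
We then apply the first relation with $a\leftrightarrow b$ for $\Phi_2$, and the
second one for $\Phi_3$:
\begin{align}
4(1-2u)\,x^{u-2}\Phi_2&=[4w-u(1+6w+w^2)]f+w[2-u(3+w)]\chi,\nonumber\\
4(1-2u)\,x^{u-3}\Phi_3&=(1+w)[2w(1-2u)-z^2]f+w[3w-w^2-u(1+3w)]\chi.\label{Phi}
\end{align}
Iterating eq.~(\ref{ode}) thus expresses every $r_n$ through harmonic
polylogarithms of $z$. The first terms are
\begin{align}
f&=1+u^2\Li_2-2u^3\Li_3+u^4(4\Li_4+H_{22})+\dots,\nonumber\\
\chi&=uL-2u^2\Li_2+u^3(4\Li_3+H_{12})-2u^4(4\Li_4+H_{22}+H_{13})+\dots,
\label{fexp}
\end{align}
where all arguments are $z$, and
\[
H_{1n}=\int_0^z\frac{d\xi}{1-\xi}\,\Li_n(\xi),\qquad
H_{22}=\int_0^z\frac{d\xi}\xi\,H_{12}(\xi).
\]
The prefactors have the expansions
\begin{align}
\tfrac12u^2G(u)&=1+2\zeta_3u^3-3\zeta_4u^4+6\zeta_5u^5+\dots,\nonumber\\
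\tfrac1{12}u(2-u)\,e(u)&=1+2\zeta_2u^2+2\zeta_3u^3+9\zeta_4u^4+\dots\label{Gexp}
\end{align}

\paragraph{One isodoublet.}
We now take one isodoublet with pole masses $m_a\ge m_b$. Then
\begin{multline}
\BB(u)=G(u)\bigg\{12\,\frac{x^{2-u}-y^{2-u}}\Delta-6(1-u)(x^{1-u}+y^{1-u})\\
-\frac{24(1-2u)}{(1-u)(2-u)(3-u)}\frac{\DD\Phi_3}{\Delta^2}\bigg\}
-e(u)\left(x^{1-u}\partial_x+y^{1-u}\partial_y\right)F_0.\label{Bdoublet}
\end{multline}
Inserting eqs.~(\ref{Phi})--(\ref{Gexp}), the poles at $u=0$ cancel. For
$\mu=m_a$ the two- and three-loop coefficients are
\begin{align}
\frac{r_0}x={}&-2(1+w)-\frac{4w}zL+\frac{2w(3+w^2)}{z^2}L^2-4z\,\Li_2,\\
\frac{r_1}x={}&1+w-12\zeta_2\frac{F_0}x-\frac{2w(10-w)}zL
-\Big(14z+\frac{8w}z\Big)\Li_2+8z\,\Li_3\nonumber\\
&+\frac w{z^2}\Big[(13+7w^2)L^2+\frac23(6+w^2)L^3+4w(3-w)H_{12}\Big].
\end{align}
The four-loop coefficient is
\begin{align}
\frac{r_2}x={}&\frac{223}9(1+w)-52\zeta_2\frac{F_0}x
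-24\zeta_2\frac{wL}z\Big(3-w-\frac{2L}z\Big)
-\frac wz\Big(\frac{724}9+2w\Big)L\nonumber\\
&+\frac w{z^2}\Big[\Big(\frac{71}3+12w+\frac{227}9w^2\Big)L^2
+\frac{52+14w^2}3L^3+\frac{9+w^2}3L^4\nonumber\\
&\hspace{15mm}-(8-60w+28w^2)H_{12}-16w(3-w)H_{13}\Big]\nonumber\\
&-\Big(\frac{490}9z+\frac{56w}z\Big)\Li_2+\Big(56z+\frac{32w}z\Big)\Li_3
-8z\,(4\Li_4+H_{22}).\label{r2}
\end{align}
For three colours it contributes $(\alpha_S/\pi)^3n_l^2\,r_2/108$ to $F$.

For small splitting it is easier to expand eq.~(\ref{Bdoublet}) in $z$. Its
curly bracket is $x^{1-u}\sum_{n\ge2}b_nz^n$ where, in terms of Pochhammer
symbols,
\begin{equation}
b_n=\frac{(u-1)_n}{n!}\left[\frac{12(2-u)}{n+1}-6(1-u)
-\frac{24\,\{1-2u+(u)_{n+1}/(2u)_n\}}{(1-u)(n+1)(n+2)}\right].\label{bn}
\end{equation}
The two ends of the mass range are given by
\begin{align}
m_b=0:\quad\frac{x^u\BB}{F_0}&=6(1+u)G
-24\,\frac{(1-2u)G+\pi/(u\sin\pi u)}{(1-u)(2-u)(3-u)}-e(u),\\
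m_b\to m_a:\quad\frac{x^u\BB}{F_0}&\to\frac{3u(1-u)(2+u-4u^2)}{2(1+2u)}\,G
-(1-2u)\,e(u).\label{deg}
\end{align}
Through five loops, and for $\mu=m_a$, they give the following values of
$r_n/F_0$:
\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|l|l}
$n$&$m_b=0$&$m_b\to m_a$\\\hline
0&$-2-4\zeta_2$&$-6$\\
1&$1-26\zeta_2+8\zeta_3$&$\frac{19}2-12\zeta_2$\\
2&$\frac{223}9-\frac{958}9\zeta_2+56\zeta_3-38\zeta_4$&$\frac{101}6-4\zeta_2$\\
3&$\frac{8947}{54}-\frac{11231}{27}\zeta_2+\frac{908}3\zeta_3-831\zeta_4
+144\zeta_5$&$\frac{7199}{36}+134\zeta_2-72\zeta_3-432\zeta_4$
\end{tabular}
\end{center}
The first column is approximately $-8.58,\,-32.15,\,-124.13,\,-904.82$, and the
second is $-6,\,-10.24,\,+10.25,\,-133.72$. The weak dependence of the relative
correction on $m_b/m_a$, observed at two loops in Ref.~\cite{dg}, does not
persist in these terms. The four-loop coefficient even changes sign.

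These expressions agree with the known special cases.
\begin{description}
\item[$i)$] The coefficient $r_0$ agrees with eq.~(29) of Ref.~\cite{ghms}. It
is $-2$ times the curly bracket in eq.~(4.4) of Ref.~\cite{dg}.\footnote{This
corresponds to a prefactor $-1$ in that equation, where the preprint has $-3$.
The value $-1$ is also the one required by its massless limit, eq.~(4.5) there.}

\item[$ii)$] With $\delta=1-m_b/m_a$, we have
\[
-\frac{r_1}{9x}=\Big(\frac{8\pi^2}{27}-\frac{38}{27}\Big)\delta^2
+\frac89\delta^3+\Big(\frac{473}{810}-\frac{2\pi^2}{135}\Big)\delta^4+\dots,
\]
which is the coefficient of $n_l$ in eq.~(32) of Ref.~\cite{ghms}.

\item[$iii)$] For $m_b=0$, $r_2/36x=-3.44804$ is the $C_FT_F^2n_l^2$ coefficient
in eq.~(45) of Ref.~\cite{bc}. Also, $-r_3/384x=2.35629$ is the entry $a_3$ in
Table 1 of Ref.~\cite{gs}.
\end{description}

\paragraph{Large orders.}
Take $0<m_b<m_a$. By eqs.~(\ref{Bdoublet}) and (\ref{bn}), the only poles of
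$\BB$ with $|u|<\frac32$ are at $u=\frac12$ and $u=-1$. The pole of $G$ at $u=1$
is cancelled because every $b_n$ vanishes there. Near $u=\frac12$,
$e(u)\simeq8/(1-2u)$. Near $u=-1$, $G\simeq-4/(1+u)^2$, while $b_2\to-3$ and
all other $b_n$ vanish. Consequently, at fixed masses and for $n\to\infty$,
\begin{equation}
r_n=-8e^{5/6}\mu R\;2^nn!+12e^{-5/3}\frac{(m_a^2-m_b^2)^2}{\mu^2}(-1)^n(n+1)!
+{\cal O}(n!),\label{large}
\end{equation}
where $R=(m_a\partial_x+m_b\partial_y)F_0$. This is half the derivative of
\[
F_0=2\bar m^2\left[1+\eta^2-(1-\eta^2)^2\,\frac{{\rm artanh}\,\eta}\eta\right]
\]
with respect to $\bar m$ at fixed $\bar m\eta$. Expanding in $\eta$ gives
\begin{equation}
R=16\,\bar m\sum_{n\ge2}\frac{(n-1)\,\eta^{2n}}{(2n+1)(2n-1)(2n-3)}>0.\label{R}
\end{equation}
The pole-mass renormalon at $u=\frac12$, found for $m_b=0$ in Ref.~\cite{gs}, is
thus present for every non-zero splitting. However, $R/F_0\simeq\eta^2/5\bar m$
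vanishes in the degenerate limit, whereas $\Delta^2/F_0\to3\bar m^2$. In that
limit, eq.~(\ref{deg}), the coefficients $r_n/F_0$ alternate in sign at large
$n$, even though pole masses are used.

\section{Three loops with any number of massive quarks}

We now consider $n_f/2$ sequential isodoublets with arbitrary pole masses and
mixing matrix $U$. At order $h^2$, a diagram has one or two quark loops. Those
with one loop depend only on the two masses along the quark line, and enter in
the combination (\ref{seq}). Those with two loops are given by
eq.~(\ref{main}).

Let $F_{2m}(m_a,m_b)$ be the known value of $F$ through three loops for one
isodoublet and $n_l=n_f-2$ massless quarks. It is $m_a^2/2$ times the curly
bracket in eq.~(28) of Ref.~\cite{ghms}, with $\alpha_S$ taken at a common scale
$\mu$; see also Ref.~\cite{ell}. To pass to the general case, we restore the
other masses in the gluon propagator and replace the singlet term by the full
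one. The complete result through ${\cal O}(\alpha\alpha_S^2)$ is
\begin{multline}
F=\sum_{a\,{\rm up},\ b\,{\rm down}}|U_{ab}|^2\bigg\{F_{2m}(m_a,m_b)
+C_FT_Fh^2\Big[8\sum_{c\ne a,b}A_{abc}+12(I_{aa}+I_{bb}-2I_{ab})\Big]\bigg\}\\
-12\,C_FT_Fh^2\sum_{c,d}\tau_c\tau_dI_{cd}.\label{threeloop}
\end{multline}
Here $\tau=\pm1$ for up and down quarks. With $K_{ab}$ the kernel (\ref{K}) of
the single isodoublet $(a,b)$,
\begin{equation}
A_{abc}=\int_0^\infty dt\,K_{ab}(t)\int_0^1d\xi\,\xi\bar\xi
\log\Big(1+\frac{m_c^2}{\xi\bar\xi t}\Big),\qquad
I_{ab}=\int_0^\infty dt\,j_aj_b .\label{AI}
\end{equation}
The $\xi$ integral is elementary by eq.~(\ref{pi}).

The singlet integrals follow from ${\cal M}j_a$ by Mellin convolution:
\begin{equation}
\int_0^\infty dt\,t^{-u}j_aj_b=\int_{{\rm Re}\,s=1/2}\frac{ds}{2\pi i}\,
G(s+u)G(1-s)\,x^{1-s-u}y^s,\qquad|{\rm Re}\,u|<\tfrac12 .
\end{equation}
The derivatives in $u$ give the singlet terms with any number of massless
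insertions. At $u=0$ we use $G(s)G(1-s)=2\pi^3\cos\pi s/[(1-2s)\sin^3\pi s]$.
Closing the contour to the right for $y\le x$ gives
\begin{equation}
I_{ab}=x\sum_{n\ge1}w^n\left[\frac{L^2}{2n-1}+\frac{4L}{(2n-1)^2}
+\frac8{(2n-1)^3}\right].
\end{equation}
For one isodoublet this reproduces the singlet term in eq.~(35) of
Ref.~\cite{ghms}.

The three-mass function $A_{abc}$ is the new part of eq.~(\ref{threeloop}).
Inserting the Mellin representation of the logarithm in eq.~(\ref{AI}), we
express it through the closed form (\ref{Bdoublet}):
\begin{equation}
A_{abc}=\int_{{\rm Re}\,u=1/4}\frac{du}{2\pi i}\,\frac\pi{u\sin\pi u}\,
\frac{\Gamma(2-u)^2}{\Gamma(4-2u)}\,m_c^{2u}\,\BB(u).\label{AMB}
\end{equation}
Eqs.~(\ref{AI}) and (\ref{AMB}) hold for any ordering of the three masses.

For $m_c\ll m_b\le m_a$, the poles at $u=\frac12$ and $u=1$ give
$-\pi^2Rm_c+\BB(1)m_c^2$. To evaluate $\BB(1)$ we use $e(1)=-6$ and, from
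eq.~(\ref{bn}),
\[
\lim_{u\to1}G\,b_n=-\frac{12}{n(n+1)}+\frac{24}{n(n+1)(n+2)}\sum_{i=1}^{n+1}\frac1i .
\]
Summing over $n$, we obtain
\begin{equation}
A_{abc}=-\pi^2R\,m_c+\left[42-\frac{12(1+w)}z\,(L+\Li_2(z))
+\frac{6w^2}{z^2}L^2\right]m_c^2+{\cal O}(m_c^3).
\end{equation}
The linear term comes from the known light-mass dependence of the pole masses
\cite{gbgs}. By eq.~(\ref{R}) it lowers $\Delta\rho$ for every non-zero
splitting. For the charm quark in the top-bottom contribution it is only of
order $10^{-5}$ of the one-loop value. The exact formula is needed when the
third quark is not light compared with the isodoublet.

\section{Summary}

We have obtained the $C_FT_F^{\ell-2}$ part of the $\ell$-loop QCD correction to
the $\rho$ parameter for every $\ell$, eq.~(\ref{main}). The formula applies to
chiral and vector-like quarks and keeps every mass and mixing angle. The
two-loop result for an isodoublet is its first term.

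For massless insertions the Borel transform reduces to Gauss hypergeometric
functions. This gives the four-loop $n_l^2$ coefficient for two arbitrary masses,
eq.~(\ref{r2}), a recursion for all higher coefficients, and their large-order
behaviour, eq.~(\ref{large}). These coefficients depend strongly on the mass
ratio.

Combined with the known two-mass result, the formula gives the complete
three-loop correction for any number of massive sequential isodoublets,
eq.~(\ref{threeloop}). At four loops, the diagrams with one or two quark loops
remain to be computed for general masses.

\end{document}
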